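\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.85in]{geometry}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE Crosscap Contributions to Two-Point Correlators\\[4pt] from All Geodesics and All Topologies}

\vspace{1cm}
{\bf Abstract}
\end{center}
\begin{quotation}
\noindent In Jackiw-Teitelboim (JT) gravity, a simple geodesic through one crosscap adds a constant to the two-point function. We extend this result to every surface and every geodesic, including geodesics that intersect themselves. For a probe of dimension $\Delta>1$ the sum over geodesics converges at each order of the genus expansion. It has the index structure expected from Random Matrix Theory (RMT): the crosscap constant is given by the diagonal of the same kernel that multiplies the ramp. Self-intersecting geodesics decay on the M\"obius strip, but they contribute a constant on the Klein bottle. For fermions we perform the Pin$^-$ sum on every surface for all $N$ mod 8. When $N=2,6$ mod 8 no crosscap regulator is needed, and the correlator in an energy window is a linear ramp plus a constant to all orders.
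\end{quotation}

\tableofcontents

\section{Introduction}

Correlators on a black hole background decay forever, while those of a quantum system with a discrete spectrum do not. Maldacena \cite{Maldacena} suggested that other topologies supply the missing part. Saad \cite{Saad} made this concrete in JT gravity, where a geodesic through a handle gives the ramp predicted by RMT and the Eigenstate Thermalization Hypothesis (ETH). Yan \cite{Yan} included non-orientable surfaces and found that a simple geodesic through one crosscap contributes the constant
\begin{equation}
C_0=\int dE\,\rho_0(E)e^{-\beta E}|V_{E,E}|^2 .\label{C0}
\end{equation}
Using simple geodesics on surfaces with at most two crosscaps, Yan also explained the $N$ mod 8 pattern of the Sachdev-Ye-Kitaev (SYK) correlator \cite{Cotler}.

In the orientable theory, simple geodesics have been summed at all genus \cite{Blommaert,IKS}. The matter propagator, however, is a sum over all geodesics, and most of them intersect themselves. Jafferis, Kolchmeyer, Mukhametzhanov and Sonner \cite{JKMS} proposed a two-matrix model in which crossings are non-Gaussian couplings, and tested it on the disk and the double trumpet. Abdalla, Di Ubaldo and Tabor \cite{ADT} studied the associated multi-trace corrections to ETH. Sato \cite{Sato} computed part of the genus-two correlator with a shortest-geodesic prescription. As far as we know, the full sum over geodesics has not been controlled at general topology. On the M\"obius strip, the decay of the self-intersecting terms was argued in \cite{Yan} from a classical solution.

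In this paper we carry out the full sum. Our main result is
\begin{multline}
G(\tau)=\Big\langle\int dE\,dE'\rho(E)\rho(E')\,e^{-\tau E-(\beta-\tau)E'}F(E,E')\\
+\int dE\,\rho(E)\,e^{-\beta E}\big[\sigma\varepsilon F(E,E)+D(E,E)\big]\Big\rangle .\label{main}
\end{multline}
The brackets are the path integral of pure JT gravity and $\rho$ is its density of states. The sign $\sigma$ is the weight of a crosscap, and $\varepsilon$ is the parity of the operator. The kernels $F$ and $D$ are explicit sums over geodesics, which we prove to be convergent and analytic. They begin as $F=e^{-S_0}|V_{E,E'}|^2+O(e^{-2S_0})$ and $D=O(e^{-3S_0})$, so (\ref{C0}) is the first term of the second line.

Equation (\ref{main}) holds at every order in $e^{-S_0}$ for $\Delta>1$. It also holds for all $\Delta>0$ at each fixed number of self-intersections. It has three main consequences.
\begin{enumerate}
\item On the M\"obius strip the complete correlator tends to $\sigma\varepsilon C_0$, with a correction of order $t^{-3/2}$.
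\item Self-intersecting geodesics do not always decay. On the Klein bottle with a hole they give an exactly time-independent term, which we compute.
\item A version of (\ref{main}) holds for fermions in all eight SYK classes. For $N=2,6$ mod 8 it involves only ordinary Weil-Petersson volumes, and we obtain its late-time behavior to all orders.
\end{enumerate}

Our method is to cut out the smallest subsurface that contains the geodesic. Classifying geodesics by thickening and cutting is an idea of Blommaert \cite{Blommaert} in JT gravity, and Anantharaman and Monk \cite{AM} use it for closed geodesics. The new ingredients are a bijection between crosscap terms and ramp terms, the convergence proof, and the treatment of Pin$^-$ structures.

In section 2 we review the gluing rules, derive (\ref{main}), and compare with RMT. In section 3 we do the same for fermions. Appendix A concerns the measure, and Appendix B proves convergence.

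\section{Bosonic Two-Point Correlation Functions}
\subsection{Review}

We work in the probe approximation, without matter loops, and do not divide by the partition function. Set $E=k^2/2$ and
\begin{equation}
\rho_0(E)=\frac{\sinh2\pi k}{2\pi^2},\qquad\rho_b(E)=\frac{\cos bk}{\pi k},\qquad\psi_E(\ell)=\sqrt8\,K_{2ik}(4e^{-\ell/2}).
\end{equation}
Then $\int d\ell\,\psi_E\psi_{E'}=\delta(E-E')/\rho_0(E)$, and the Hartle-Hawking wavefunction is $\varphi_\tau=\int dE\,\rho_0e^{-\tau E}\psi_E$. We normalize the operator so that
\begin{equation}
|V_{E,E'}|^2=\int d\ell\,e^{-\Delta\ell}\psi_E(\ell)\psi_{E'}(\ell)=\frac{2^{1-2\Delta}}{\Gamma(2\Delta)}\prod_{\pm,\pm}\Gamma(\Delta\pm ik\pm ik').
\end{equation}

The operators sit at points $p_1,p_2$, which divide the boundary into segments of lengths $\tau$ and $\beta-\tau$. Let $s,s'$ be the geodesics homotopic to these segments. Removing the regions outside them leaves a hyperbolic surface $\Sigma$ with geodesic boundary and two ideal vertices, which we call spikes. Each spike carries a horocycle, and the renormalized length $\ell$ of a geodesic is the signed distance between the horocycles. The correlator is
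\begin{equation}
G(\tau)=\sum_\Sigma e^{\chi(\Sigma)S_0}\sigma^{n(\Sigma)}\int d\mu\;\varphi_\tau(\ell_s)\varphi_{\beta-\tau}(\ell_{s'})\sum_\gamma\varepsilon^{w(\gamma)}e^{-\Delta\ell_\gamma}.\label{def}
\end{equation}
Here $\gamma$ runs over all geodesics from $p_1$ to $p_2$. The integer $n$ is the number of crosscaps, with a handle counted as two, and $\sigma=\pm1$. We set $w(\gamma)=1$ if the loop $\gamma\cup s$ reverses orientation, and $w(\gamma)=0$ otherwise. A scalar has $\varepsilon=1$, as in \cite{Yan}, and a pseudoscalar has $\varepsilon=-1$. Real time is reached by continuing to $\tau=\beta/2+it$.

The measure obeys the following standard rules \cite{Yang,Saad,SSS,SW}, which are also those used in \cite{Yan}. We take them as the definition of the path integral and discuss their compatibility in Appendix A.
\begin{enumerate}
\item[(i)] Gluing along a simple geodesic between spikes comes with $\int d\ell$.
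\item[(ii)] Gluing along a closed geodesic of length $b$ comes with $db$ times the twist measure, which integrates to $b\,db$. Closing a boundary of length $b$ with a crosscap comes with $db/(2\tanh\frac b4)$.
\item[(iii)] An ideal polygon with sides $\ell_j$ has amplitude $\int dE\,\rho_0\prod_j\psi_E(\ell_j)$. If it has a geodesic hole of length $b$, then $\rho_0$ is replaced by $\rho_b$.
\end{enumerate}

Small crosscaps make the volumes of moduli spaces diverge \cite{Norbury,Gendulphe}. We regulate this by requiring one-sided simple closed geodesics \emph{disjoint from $\gamma$} to have length at least $b_0/2$. Those that cross $\gamma$ will need no regulator.

Let $B(b)$ create an oriented closed geodesic boundary of length $b$. Then $\langle B(b_1)\cdots B(b_m)\rangle$ is the sum of regulated volumes over possibly disconnected surfaces, weighted by $e^{\chi S_0}\sigma^n$. We include two degenerate surfaces. The annulus has volume $\delta(b-b')/b$ for each of its two relative orientations, and the M\"obius strip has volume $\theta(b-b_0)/(2b\tanh\frac b4)$. The density of states is the insertion
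\begin{equation}
\rho(E)=e^{S_0}\rho_0(E)+\int_0^\infty b\,db\,\rho_b(E)B(b).\label{rho}
\end{equation}
When it is paired with a function of $E$, the $E$ integral is done before the $b$ integral.

A boundary circle with spikes either bounds a polygon or is homotopic to a closed geodesic. By rules (ii) and (iii), such a circle with sides $\ell_1,\dots,\ell_r$ is therefore the insertion
\begin{equation}
\int dE\,\rho(E)\,\psi_E(\ell_1)\cdots\psi_E(\ell_r).\label{circle}
\end{equation}
All sides of one circle carry the same energy, whatever the topology of the surface. This fact will produce the time-independent terms.

\subsection{Crosscaps and self-intersections}

Thicken $\gamma$ to a ribbon graph, and add every complementary disk that does not touch $\partial\Sigma$. The boundary of the resulting subsurface consists of two arcs $\alpha,\alpha'$ ending on the spikes, and $m\geq0$ closed curves. The closed curves are non-contractible by construction. So are the arcs: a contractible arc from $p_1$ to itself would bound a disk containing all of $\gamma$, including its end at $p_2$.

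Replace these curves by their geodesic representatives, and call the surface they bound the \emph{hull} $S$ of $\gamma$. Geodesics realize minimal intersection numbers, so $\gamma$ stays inside $S$. Moreover $\gamma$ \emph{fills} $S$. This means that $S\setminus\gamma$ consists of interior disks, one annulus along each closed boundary, and one disk along each of $\alpha,\alpha'$. If $\gamma$ is simple, the hull is a degenerate strip with $\alpha=\alpha'=\gamma$ and $\chi(S)=1$.

Let $C$ be the complement of $S$, including any degenerate pieces. For example, $C$ contains a degenerate annulus when two closed boundaries of $S$ coincide, and a degenerate two-sided polygon when $\alpha=s$.

At each spike, label the side of $\gamma$ facing $s$ by $+$ and the side facing $s'$ by $-$. The arcs $\alpha,\alpha'$ pair up these four sides, and there are three ways to do so.
\begin{center}
\begin{tabular}{lccc}
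type & $\alpha$ joins & $\alpha'$ joins & spiked boundary circles of $C$\\ \hline
straight & $1^+,2^+$ & $1^-,2^-$ & $(s,\alpha)$ and $(s',\alpha')$\\
twisted & $1^+,2^-$ & $1^-,2^+$ & $(s,\alpha',s',\alpha)$\\
split & $1^+,1^-$ & $2^+,2^-$ & $(s,\alpha',s',\alpha)$
\end{tabular}
\end{center}
We regard the labels as part of the hull. Then $w(\gamma)$ depends only on the hull: it vanishes exactly when transport along $\gamma$ takes $1^+$ to $2^+$.

Conversely, take any labelled $S$ with a filling geodesic $\gamma$, and glue on any $C$ with the boundary shown in the table and with matching lengths. The curve $\gamma$ remains a geodesic, and its hull is $S$. Cutting is therefore a bijection from pairs $(\Sigma,\gamma)$ to pairs $(S,\gamma)$ together with a complement and twists. By rules (i) and (ii) it preserves the measure. An isometry that fixes a spike and its sides is the identity, so the only symmetry factor from the hull is $1/m!$ for numbering its closed boundaries.

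The topological weights also factorize. Two arcs are glued, so $\chi(\Sigma)=\chi(S)+\chi(C)-2$. For any surface, $n$ equals $\chi$ plus the number of boundary circles, mod 2. The numbers of circles of $(S,C)$ are $(m+1,m+2)$, $(m+1,m+1)$ and $(m+2,m+1)$ in the three cases. Hence
\begin{equation}
\sigma^{n(\Sigma)}=\sigma^{n(S)}\sigma^{n(C)}\times\begin{cases}\sigma&\text{twisted,}\\1&\text{straight or split.}\end{cases}\label{sign}
\end{equation}

For each topological type of labelled hull, define
\begin{equation}
\mathcal K_S(E,E';\vec b)=\int d\mu_S\sum_{\gamma\text{ fills }S}\varepsilon^{w(\gamma)}e^{-\Delta\ell_\gamma}\,\psi_E(\ell_\alpha)\psi_{E'}(\ell_{\alpha'}).\label{K}
\end{equation}
The integral is over the moduli of $S$, including $\ell_\alpha$ and $\ell_{\alpha'}$, at fixed closed boundary lengths $\vec b$. The simple hull gives $|V_{E,E'}|^2$.

In Appendix B we prove that, for $\Delta>1$ and $0<\eta<(\Delta-1)/2$, the expression (\ref{K}) converges absolutely, is analytic in $k,k'$, and obeys
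\begin{equation}
|\mathcal K_S(E,E';\vec b)|\leq A_S\,e^{-\eta(b_1+\dots+b_m)}\qquad\text{for }|\mathrm{Im}\,k|,|\mathrm{Im}\,k'|\leq\eta .\label{bound}
\end{equation}
If the number of self-intersections is fixed, the same holds for any $\Delta>0$ and $0<\eta<\Delta/2$. Cutting and gluing do not change that number, so all our identities also hold separately for each value of it.

Now set
\begin{equation}
F(E,E')=\sum_{S\text{ straight}}\frac{\sigma^{n(S)}e^{(\chi(S)-2)S_0}}{m!}\int\prod_{i=1}^mb_i\,db_i\,B(b_i)\;\mathcal K_S(E,E';\vec b),\label{F}
\end{equation}
and let $D(E,E')$ be the same sum over split hulls. Exchanging the labels at both spikes shows that $F$ is symmetric.

We integrate over $C$ using (\ref{circle}), and use $\int d\ell\,\varphi_\tau\psi_E=e^{-\tau E}$ on the sides $s,s'$. For a straight hull there are two circles and two energies, which gives the first line of (\ref{main}). For a split hull there is one circle, so $E=E'$ and the exponentials combine into $e^{-\beta E}$. This gives the $D$ term.

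The twisted hulls require no new calculation. Exchanging the two labels at $p_2$ is a bijection from straight hulls to twisted hulls. It changes neither the metric nor $\gamma$, and it flips $w(\gamma)$. The complement again has one circle. Together with (\ref{sign}), the twisted hulls therefore give
\begin{equation}
\sigma\varepsilon\,\Big\langle\int dE\,\rho(E)e^{-\beta E}F(E,E)\Big\rangle ,
\end{equation}
which is the remaining term of (\ref{main}). The same exchange pairs split hulls with each other, so
\begin{equation}
D=0\qquad\text{if }\varepsilon=-1.\label{Dzero}
\end{equation}

It remains to justify the rearrangements. For real $\tau\in(0,\beta)$ the integrand of (\ref{def}) is positive apart from the explicit signs, so it is enough that the cut expression converges absolutely. Finitely many topologies of $S$ and $C$ appear at each order, and their volumes grow at most polynomially in the boundary lengths (Appendix A). The $b_i$ integrals converge by (\ref{bound}). In (\ref{rho}), the function paired with $\cos bk$ is even, analytic in a strip and has Gaussian decay. Its cosine transform thus decays exponentially in $b$, and those integrals converge as well. The same estimates give analyticity in $0<\mathrm{Re}\,\tau<\beta$. This completes the derivation of (\ref{main}).

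The same kernels determine the product of two one-point functions. In that case each spike lies on its own boundary. A split hull leaves two spiked circles, while straight and twisted hulls leave one. Repeating the count that led to (\ref{sign}) gives no extra factor of $\sigma$, so
\begin{multline}
G_2(\beta_1,\beta_2)=\Big\langle\int dE\,dE'\rho(E)\rho(E')e^{-\beta_1E-\beta_2E'}D(E,E')\\
+(1+\varepsilon)\int dE\,\rho(E)e^{-(\beta_1+\beta_2)E}F(E,E)\Big\rangle .\label{G2}
\end{multline}

In the orientable theory one keeps only orientable hulls with $w(\gamma)=0$, and evaluates the brackets on orientable surfaces. Twisted hulls are then absent, so the terms with an explicit $\varepsilon$ drop out of (\ref{main}) and (\ref{G2}).

\subsubsection{Non-decaying part}

The second line of (\ref{main}) is exactly independent of time. To expand it, write
\begin{equation}
\langle\rho\rangle=e^{S_0}\rho_0+\sigma\rho_{1/2}+\dots,\qquad\langle F\rangle=e^{-S_0}|V_{E,E'}|^2+\sigma e^{-2S_0}M(E,E')+\dots
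\end{equation}
The kernel $M$ comes from hulls with $\chi(S)=0$. These are the M\"obius strip, and the annulus whose hole is closed by a crosscap. Thus $M$ is the sum over all self-intersecting geodesics on a M\"obius strip. It is given explicitly in (\ref{M}).

A split hull with $\chi(S)=0$ would be an annulus with one spike on each boundary. All geodesics between its spikes are simple and do not fill it, so $D=O(e^{-3S_0})$. The second line of (\ref{main}) is then
\begin{equation}
\sigma\varepsilon\,C_0+\varepsilon\,e^{-S_0}\int dE\,e^{-\beta E}\Big[\rho_{1/2}(E)|V_{E,E}|^2+\rho_0(E)M(E,E)\Big]+O(e^{-2S_0}).\label{const}
\end{equation}
The first two terms were found in \cite{Yan}. The last is new. It comes from a Klein bottle with a hole, on which the geodesic passes once through one crosscap and winds around the other.

For a scalar this new term is strictly positive. By (\ref{K}) it is the integral, against a positive measure, of
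\begin{equation}
\int dE\,\rho_0(E)e^{-\beta E}\psi_E(\ell_\alpha)\psi_E(\ell_{\alpha'}).
\end{equation}
This is the heat kernel of $-\frac12\partial_\ell^2+2e^{-\ell}$, which is positive by the Feynman-Kac formula. So self-intersecting geodesics do give non-decaying contributions.

\subsubsection{Decaying part}

The complete M\"obius strip amplitude is the order $e^{0\cdot S_0}$ term of (\ref{main}):
\begin{multline}
G_{cc}=\sigma\varepsilon C_0+\sigma\int dE\,dE'e^{-\tau E-(\beta-\tau)E'}\Big[\rho_0(E)\rho_0(E')M(E,E')\\
+\big(\rho_{1/2}(E)\rho_0(E')+\rho_0(E)\rho_{1/2}(E')\big)|V_{E,E'}|^2\Big].
\end{multline}
Put $\tau=\beta/2+it$. By (\ref{bound}) and Cauchy's estimates, $M$ and all its derivatives in $k,k'$ are bounded on the real axis. All integrands are even in $k$ and $k'$, so stationary phase at $k=k'=0$ applies. Each factor of $\rho_0$ gives
\begin{equation}
\int dE\,\rho_0(E)e^{-\tau E}g(k)=\frac{g(0)}{\sqrt{2\pi}\,\tau^{3/2}}+O(t^{-5/2}).
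\end{equation}
The entire sum over self-intersecting geodesics is therefore $O(t^{-3})$.

For the other terms, note that $\theta(b-b_0)/(2\tanh\frac b4)$ equals $\frac12$ plus a bounded, exponentially decaying function. Hence
\begin{equation}
\int dE\,\rho_{1/2}(E)\,g(k)=\frac14g(0)+\int_0^\infty dk\,r(k)g(k),
\end{equation}
where $r$ is smooth and even, with bounded derivatives. The $r$ term supplies an extra $t^{-1/2}$. Using $2\,\mathrm{Re}\,(it)^{-3/2}=-\sqrt2\,t^{-3/2}$ we obtain
\begin{equation}
G_{cc}(t)=\sigma\varepsilon\,C_0-\frac{\sigma|V_{0,0}|^2}{4\sqrt\pi\;t^{3/2}}+O(t^{-2}).
\end{equation}
This proves that $\sigma\varepsilon C_0$ is the late-time limit of the full M\"obius amplitude. Neither displayed term depends on $b_0$. The approach is slower than the estimate $t^{-5/2}$ of \cite{Yan}, which treated $\rho_{1/2}(0)$ as finite.

\subsubsection{Ramp}

In the orientable theory we can find the late-time behavior at every order. To remove effects of the spectral edge, choose a smooth $f$ with compact support in $E>0$. Define $G_f$ by inserting $f(E)f(E')$ in the first line of (\ref{main}) and $f(E)^2$ in the second.

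Consider a term of $\langle\rho(E)\rho(E')F(E,E')\rangle$. By (\ref{rho}), there are four possibilities for $\rho(E)$.
\begin{enumerate}
\item It is the disk term $e^{S_0}\rho_0(E)$, which is smooth for $E>0$.
\item It is glued to a surface with $\chi<0$, whose volume is a polynomial in $b^2$ \cite{Mirzakhani}. Each monomial gives $\int db\,b^{2j+1}\rho_b\propto k^{-2j-3}$, which is smooth for $E>0$.
\item It is glued directly to a closed boundary of the hull. The result is smooth by (\ref{bound}).
\item It is glued directly to $\rho(E')$.
\end{enumerate}
The first three cases give smooth compactly supported integrands, whose Fourier transforms decay faster than any power of $t$. The fourth gives $\langle F(E,E')\rangle$ times the finite-part distribution
\begin{equation}
\int b\,db\,\rho_b(E)\rho_b(E')=-\frac{E+E'}{4\pi^2\sqrt{EE'}\,(E-E')^2}.
\end{equation}
Let $\omega=E-E'$. Since $F$ is symmetric, this term has the form $-\int d\omega\,e^{-i\omega t}g(\omega)/(2\pi^2\omega^2)$ with $g$ smooth, even and compactly supported. It equals $g(0)|t|/2\pi+O(|t|^{-\infty})$. At every order in $e^{-S_0}$, therefore,
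\begin{equation}
G_f(t)=\int dE\,f(E)^2e^{-\beta E}\Big[\frac{|t|}{2\pi}\langle F(E,E)\rangle+\langle\rho(E)D(E,E)\rangle\Big]+O(|t|^{-\infty}).\label{ramp}
\end{equation}
Higher topologies and self-intersections only correct the slope and the intercept of Saad's ramp.

\subsection{RMT}

The brackets of the orientable theory are those of a double-scaled Hermitian matrix integral \cite{SSS}. Those of the non-orientable theory correspond to a GOE-like integral for $\sigma=1$ and a GSE-like one for $\sigma=-1$, up to the treatment of the crosscap divergence \cite{SW,Stanford}. Under this correspondence $\rho(E)=\sum_a\delta(E-E_a)$. Inverting (\ref{rho}) gives
\begin{equation}
b\,B(b)=2\int dE\,\big(\rho(E)-e^{S_0}\rho_0(E)\big)\cos bk ,
\end{equation}
so $F$ and $D$ become multi-trace functions of the Hamiltonian.

In an energy eigenbasis, write time reversal as $J$ times complex conjugation. For the GOE $J=1$, and for the GSE $J$ is the symplectic form on each Kramers pair, so $J^2=\sigma$. An operator of parity $\varepsilon$ obeys $JV^TJ^{-1}=\varepsilon V$. Give it the covariance at fixed spectrum
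\begin{equation}
\overline{V_{ab}V_{cd}}=F(E_a,E_b)\big(\delta_{ad}\delta_{bc}+\varepsilon J_{ac}J_{bd}\big)+D(E_a,E_c)\,\delta_{ab}\delta_{cd}.\label{cov}
\end{equation}
Setting $c=b$, $d=a$ and summing with Boltzmann factors gives exactly (\ref{main}), because $\sum_bJ_{ab}J_{ba}=\sigma$. Setting $b=a$, $d=c$ gives exactly (\ref{G2}), because $\sum_cJ_{ac}^2=1$.

The three types of hull are thus the three pairings in the orthogonal or symplectic Weingarten formula. Time reversal forces the first two pairings to have the same coefficient, and the bijection between straight and twisted hulls shows that gravity obeys this constraint at every order. The last term in (\ref{cov}) has the multi-trace form of \cite{ADT}. Here it comes from probe geodesics alone.

The plateau is not visible at any fixed order of the genus expansion. To discuss it we make an additional assumption: the brackets are completed to an ensemble with a discrete spectrum, whose levels have degeneracy $d=1$ for the GOE and $d=2$ for the GSE. Truncate $F$ and $D$ at any order. The infinite-time average of (\ref{main}) keeps the terms with $E_a=E_b$ and equals
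\begin{equation}
\Big\langle\sum_ae^{-\beta E_a}\big[(d+\sigma\varepsilon)F(E_a,E_a)+D(E_a,E_a)\big]\Big\rangle .\label{plateau}
\end{equation}
The leading term is $(d+\sigma\varepsilon)C_0$. For a scalar, the crosscap doubles the GOE plateau and halves the GSE plateau. It does not cancel the latter, as was stated in \cite{Yan}, because Kramers degeneracy gives $d=2$. Cancellation occurs for a pseudoscalar in the GOE, where by (\ref{Dzero}) it holds at every order.

\section{Fermionic Two-Point Correlation Functions}
\subsection{Review}

The anomalies of the SYK model with $N$ Majorana fermions are reproduced by summing over Pin$^-$ structures with the $N$th power of an invertible topological theory \cite{SW}. The thermal boundary is antiperiodic, so for this purpose we may cap it with a disk.

We use the following standard description \cite{Johnson,KT}. Pin$^-$ structures correspond to functions $q:H_1(\Sigma;\mathbb Z_2)\to\mathbb Z_4$ obeying
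\begin{equation}
q(x+y)=q(x)+q(y)+2\,x\cdot y .
\end{equation}
The topological weight is $e^{i\pi N\mathrm{Br}(q)/4}$, where $\mathrm{Br}$ is the Brown invariant. It is the same phase as the $\eta$-invariant weight of \cite{SW,Yan}. For an embedded loop, $q$ records the spinor holonomy, and each self-intersection of an immersed loop contributes an additional minus sign.

Let $x$ be the homology class of $\gamma\cup s$, and let $c(\gamma)$ be the number of self-intersections. Normalized to one on the disk, the holonomy along $\gamma$ is $(-1)^{c(\gamma)}i^{-q(x)}$. The choice between $i$ and $-i$ amounts to $N\to-N$, and we have fixed it to agree with the one-crosscap result of \cite{Yan}. The factor $\sigma^n\varepsilon^w$ in (\ref{def}) is thus replaced by $(-1)^{c(\gamma)}W_N$, where
\begin{equation}
W_N=\sum_qe^{i\pi N\mathrm{Br}(q)/4}\,i^{-q(x)}.
\end{equation}

\subsection{Pin$^-$ Structure and Crosscaps}

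On a non-orientable surface, choose a basis $e_1,\dots,e_n$ with $e_i\cdot e_j=\delta_{ij}$. The values $q(e_j)=\pm1$ are independent, and $\mathrm{Br}=\sum_jq(e_j)$. If $x$ is a sum of $r$ basis elements, the sum factorizes:
\begin{equation}
W_N=\Big(2\cos\frac{\pi N}4\Big)^{n-r}\Big(2\sin\frac{\pi N}4\Big)^{r}.
\end{equation}
Here $r=w(\gamma)$ mod 2, and $r=n$ exactly when $x$ is Poincar\'e dual to the Stiefel-Whitney class $w_1$.

On an orientable surface, $q$ is even and $\mathrm{Br}$ is four times the Arf invariant. A handle on which $x$ has components $(x_1,x_2)$ contributes
\begin{equation}
\sum_{a,a'\in\mathbb Z_2}(-1)^{Naa'+x_1a+x_2a'+x_1x_2}=\begin{cases}2&N\text{ odd},\\4\,\delta_{x_1,0}\,\delta_{x_2,0}&N\text{ even}.\end{cases}
\end{equation}
The two results combine into a formula valid on every surface:
\begin{equation}
W_N=\begin{cases}(\sqrt2\,\sigma)^n\,\varepsilon^{w(\gamma)}&N\text{ odd},\\(2\sigma)^n\,\delta_{x,0}&N=0\bmod4,\\(2\sigma)^n\,\delta_{x,w_1}&N=2\bmod4.\end{cases}\label{W}
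\end{equation}
The sign $\sigma$ is $+$ for $N=0,1,2,7$ and $-$ for $N=3,4,5,6$. The sign $\varepsilon$ is $+$ for $N=1,5$ and $-$ for $N=3,7$. These are the values of $T^2$ and of the time-reversal parity of the SYK fermions listed in \cite{Yan}.

Since $n=1-\chi$, the powers of $\sqrt2$ or $2$ shift $S_0$ and leave one overall factor. The sign $(-1)^{c(\gamma)}$ depends only on the hull, so we include it in (\ref{K}). It does not affect (\ref{bound}).

\subsubsection{$N$ odd}

The weight (\ref{W}) has the bosonic form. The fermion correlator is therefore $\sqrt2$ times (\ref{main}), with $e^{S_0}$ replaced by $e^{S_0}/\sqrt2$. In particular, the handle and the orientation-reversing handle contribute equally to the leading ramp.

\subsubsection{$N=0$ mod 4}

The condition $x=0$ says that the components of $\Sigma\setminus\gamma$ can be given two colors that alternate across $\gamma$. The sides $s$ and $s'$ then have opposite colors. For twisted and split hulls they lie in the same component, so those hulls do not contribute.

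For a straight hull that admits such a coloring, each component of $C$ must attach only to boundaries of one color. The sum over $C$ thus factorizes into two independent copies of pure gravity, each with $e^{S_0}$ replaced by $e^{S_0}/2$. Labelling the copies by $A$ and $A'$, we get
\begin{equation}
G=2\Big\langle\int dE\,dE'\rho_A(E)\rho_{A'}(E')\,e^{-\tau E-(\beta-\tau)E'}F(E,E')\Big\rangle .\label{N0}
\end{equation}
In $F$ we keep only colorable hulls, and take each $B(b_i)$ in the copy given by its color. There is no crosscap term, and no wormhole joins the two densities.

\subsubsection{$N=2$ mod 4}

The condition $x=w_1$ says that a loop reverses orientation exactly when it crosses $\gamma$ an odd number of times. Equivalently, $\Sigma\setminus\gamma$ has an orientation that flips across $\gamma$. This orientation is unique up to overall reversal.

The two faces next to an edge of $\gamma$ then induce the same direction on that edge. So at $p_1$ both boundary arcs point outward, or both point inward. This rules out an arc from $p_1$ to itself, and hence all split hulls.

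For the other hulls, $\alpha$ and $\alpha'$ point the same way, say from $p_2$ to $p_1$. This is also how the twisted circle $(s,\alpha',s',\alpha)$ traverses them. Both the straight and the twisted gluings are therefore allowed, and in both cases every boundary circle of $C$ receives an orientation. The remaining condition is that $C$ be oriented compatibly, which is precisely the sum in orientable JT gravity. Using (\ref{sign}),
\begin{equation}
G=2\Big\langle\int dE\,dE'\rho(E)\rho(E')e^{-\tau E-(\beta-\tau)E'}F(E,E')+\sigma\int dE\,\rho(E)e^{-\beta E}F(E,E)\Big\rangle_{\rm or}.\label{N2}
\end{equation}
Here $e^{S_0}$ is replaced by $e^{S_0}/2$, and $F$ is summed over straight hulls, orientable or not, that admit an alternating orientation.

Although (\ref{N2}) includes surfaces with arbitrarily many crosscaps, it does not involve $b_0$. Every one-sided geodesic crosses $\gamma$, so every order is finite without a regulator. The brackets are those of the orientable theory, so the proof of (\ref{ramp}) applies unchanged. At every order in $e^{-S_0}$,
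\begin{equation}
G_f(t)=2\int dE\,f(E)^2e^{-\beta E}\Big[\frac{|t|}{2\pi}\langle F(E,E)\rangle_{\rm or}+\sigma\langle\rho(E)F(E,E)\rangle_{\rm or}\Big]+O(|t|^{-\infty}).\label{N2late}
\end{equation}
The leading slope and intercept reproduce the factors $4\sin^2(\pi N/4)$ and $2\sin(\pi N/4)$ of \cite{Yan}.

\subsection{RMT}

For odd $N$ the Hamiltonian is a single GOE or GSE block, and the comparison is the one in section 2.3.

For even $N$ the Hamiltonian has two blocks of opposite fermion parity, and the fermion is an off-diagonal block $\lambda$ together with its adjoint. For $N=0$ mod 4 the blocks are independent, and $\overline{|\lambda_{ab}|^2}=F(E_a,E'_b)$ gives (\ref{N0}). For $N=2$ mod 4 they are complex conjugates with a common GUE spectrum, and $\lambda^T=\sigma\lambda$. The covariance
\begin{equation}
\overline{\lambda_{ab}\lambda_{cd}^*}=F(E_a,E_b)\big(\delta_{ac}\delta_{bd}+\sigma\,\delta_{ad}\delta_{bc}\big)
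\end{equation}
then gives exactly (\ref{N2}).

The leading constants, in units of $C_0$, are as follows. The last row uses the assumption on the spectrum made before (\ref{plateau}).
\begin{center}
\begin{tabular}{l|cccccccc}
$N$ mod 8 & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
blocks & GOE$^2$ & GOE & GUE & GSE & GSE$^2$ & GSE & GUE & GOE\\
crosscap & $0$ & $\sqrt2$ & $2$ & $\sqrt2$ & $0$ & $-\sqrt2$ & $-2$ & $-\sqrt2$\\
plateau & $0$ & $2\sqrt2$ & $4$ & $3\sqrt2$ & $0$ & $\sqrt2$ & $0$ & $0$
\end{tabular}
\end{center}
These plateaus were studied on the boundary side in \cite{Cotler,BBB,BB}, where the zeros follow from selection rules. What is new here is that gravity respects those rules at every order, including all self-intersections. For $N=0,4$ this follows from (\ref{N0}). For $N=6$ the second term of (\ref{N2}) removes the $a=b$ part of the first. For $N=7$ it follows from (\ref{Dzero}) and (\ref{plateau}).

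\section{Discussion}

Our calculation gives a topological criterion for exact time independence. The correlator depends on time only through the difference between the energies on the two boundary segments. When both segments lie on the same boundary circle of the complement of the hull, this difference vanishes. It does not matter how complicated the geodesic is inside its hull. The term (\ref{C0}) is the simplest instance, and every contribution to the ramp kernel has such a partner with one extra twist.

The results have several limits. They are statements about each order in $e^{-S_0}$, and we have not proved bounds that are uniform at times of order $e^{S_0}$. For $\Delta\leq1$, which includes the SYK value $1/4$, we control each fixed number of self-intersections but not the sum over that number. Except for the orientable theory and $N=2$ mod 4, the subleading terms depend on the crosscap regulator, as they do in pure gravity. We have also omitted matter loops, which have their own divergence at small closed geodesics \cite{JKMS}.

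\appendix
\section{Measures}

\subsection{Gluing rules}

Write $\lambda=e^{\ell/2}$, and let $h$ be the total length of the horocycles inside a surface. An ideal triangle has $h=\lambda_1/(\lambda_2\lambda_3)+\text{cyclic}$. A monogon with a hole of length $b$ has $h=2\cosh(b/2)/\lambda$. Macdonald's product formula and the cosine transform of $K_{2ik}$ turn rule (iii) for these two pieces into
\begin{equation}
\int dE\,\rho_0\,\psi_E(\ell_1)\psi_E(\ell_2)\psi_E(\ell_3)=\frac{e^{-2h}}{\sqrt2},\qquad\int dE\,\rho_b\,\psi_E(\ell)=\frac{e^{-2h}}{\sqrt2}.
\end{equation}
Decompose a surface with spikes into such pieces by simple arcs $e$. At fixed $\vec b$ the lengths $\ell_e$ are global coordinates on its Teichm\"uller space, and rule (i) gives
\begin{equation}
d\mu=2^{-(\#\,\text{pieces})/2}\,e^{-2h}\prod_ed\ell_e .\label{penner}
\end{equation}
For orientable surfaces this is, up to normalization, the exponential volume form of Goncharov and Sun \cite{GS}, who prove its factorization along arcs and closed geodesics. Independence of the decomposition does not require an orientation. The quantity $h$ is intrinsic, and the flip $\lambda\lambda'=\lambda_a\lambda_c+\lambda_b\lambda_d$ preserves $\prod d\ell_e$.

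To check the crosscap rule, glue two sides $\lambda$ of a triangle with a twist. This gives a M\"obius strip with one spike, boundary $\lambda_0=2\lambda\sinh\frac b4$, and core length $b/2$. At fixed $\lambda_0$,
\begin{equation}
|d\ell|=\frac{db}{2\tanh\frac b4},\qquad h=\frac{\lambda_0}{\lambda^2}+\frac2{\lambda_0}=\frac{2\cosh\frac b2}{\lambda_0},
\end{equation}
in agreement with rules (ii) and (iii) and with Appendix A of \cite{Yan}.

The regulated volumes are finite \cite{Gendulphe}, and the same argument shows that they grow at most polynomially. By Bers' theorem, every surface has a pants decomposition by one-sided and two-sided geodesics with lengths at most a constant times $1+\sum b_i$. There are finitely many types of decomposition. For each of them the measure in rule (ii), cut off at $b_0$, has a polynomially bounded integral.

\subsection{M\"obius strip kernel}

Take $ds^2=dx^2+\cosh^2x\,dy^2$ with $(x,y)\sim(-x,y+b/2)$. Place the spikes at $x=+\infty$ and $y=0,u$, and let $v=b-u$. Parametrize the horocycles by $r_1,r_2$. Two lifts separated by $y$ have $\lambda=e^{(r_1+r_2)/2}\sinh(|y|/2)$ if they are on the same side, and $\lambda=e^{(r_1+r_2)/2}\cosh(y/2)$ otherwise. The boundary arcs have separations $u$ and $v$. The self-intersecting geodesics sum to $e^{-\Delta(r_1+r_2)}R$, where
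\begin{multline}
R(u,v)=\theta(b-b_0)\sum_{j\geq1}\Big[\sinh^{-2\Delta}\tfrac{u+jb}2+\sinh^{-2\Delta}\tfrac{v+jb}2\Big]\\
+\varepsilon\sum_{j\neq0}\cosh^{-2\Delta}\Big(\tfrac{u-v}4+\tfrac{jb}2\Big).
\end{multline}

Cut along the loop at $p_1$ that encloses the crosscap, whose length is $2r_1+2\log\sinh\frac b2$. With $Q=\coth\frac u2+\coth\frac v2$, the Jacobian from the three arc lengths to $(r_1,r_2,u)$ is $2Q$, and $h=Q(e^{-r_1}+e^{-r_2})$. Hence
\begin{equation}
d\mu=\tfrac12Q\coth\tfrac b4\;e^{-2h}\,dr_1\,dr_2\,du\,dv .
\end{equation}
Integrating over $r_1-r_2$ and setting $z=4e^{-(r_1+r_2)/2}$ gives
\begin{multline}
M(E,E')=2^{4-4\Delta}\int_0^\infty du\,dv\;Q\coth\tfrac b4\;R(u,v)\\
\times\int_0^\infty dz\,z^{2\Delta-1}K_0(Qz)\,K_{2ik}\Big(\frac z{\sinh\frac u2}\Big)K_{2ik'}\Big(\frac z{\sinh\frac v2}\Big).\label{M}
\end{multline}

\section{Convergence of the Sum over Geodesics}

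We prove (\ref{bound}). For the simple hull it follows directly from the integral defining $|V_{E,E'}|^2$ and the Bessel bound in Step 5. So let $S$ be non-degenerate. The constants $A,p$ below depend only on $\Delta$, $\eta$ and the topology of $S$, and may change from line to line.

\emph{Step 1: normalized lengths.} Let $h_i$ be the length of the horocycle at $p_i$ inside $S$. For a geodesic from $p_i$ to $p_j$, set $\hat\ell=\ell+\log h_i+\log h_j$. This is its length measured between horocycles of unit length.

Double $S$ along its boundary, passing to the orientation cover if necessary. The unit horocycles become closed horocycles of length 2. These bound embedded, disjoint cusp neighborhoods \cite{Buser}, so $\hat\ell\geq0$.

Moving the horocycles acts on the coordinates $\ell_e$ by translations. The action has rank two, because every triangle has a side with both ends at the same spike. So (\ref{penner}) becomes
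\begin{equation}
d\mu_S=e^{-2(h_1+h_2)}\,\frac{dh_1}{h_1}\frac{dh_2}{h_2}\,d\hat\mu ,
\end{equation}
where $d\hat\mu$ is a multiple of Lebesgue measure on the quotient by these translations.

\emph{Step 2: counting geodesics on one surface.} Lift $p_1$ to infinity in the upper half plane, so that its spike is the strip $0\leq\mathrm{Re}\,z\leq1$ and its unit horocycle is at height one. The universal cover of $S$ lies in this strip. Geodesics $\gamma$ correspond to lifts of $p_2$. These are points of $[0,1]$ carrying disjoint horoballs of Euclidean diameter $e^{-\hat\ell_\gamma}$.

Disjoint horoballs of diameters $d,d'$ have base points at least $\sqrt{dd'}$ apart. Therefore
\begin{equation}
\#\{\gamma:\hat\ell_\gamma\leq L\}\leq1+e^L .\label{count}
\end{equation}
Non-vertical geodesics in the strip stay below height $1/2$. So $\gamma$ meets the unit horoballs only in its two ends. Removing these ends leaves a connected graph $\Gamma$ of total length $\hat\ell_\gamma$, with two legs.

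\emph{Step 3: surfaces with a short filling geodesic.} Suppose $\gamma$ fills $S$ and $\hat\ell_\gamma\leq L$. As long as $\Gamma$ has an interior disk face, delete an edge separating that face from another. The remaining graph is connected, and $S$ retracts onto it. Prune dangling edges other than the legs, and ignore bivalent vertices. This gives a graph $\Gamma_0$ of length at most $L$, whose number of edges is bounded in terms of $\chi(S)$.

There are thus finitely many pairs $(S,\Gamma_0)$ up to homeomorphism. For each pair, fix a decomposition as in (\ref{penner}). Each of its arcs is homotopic to a path in $\Gamma_0$ that uses every edge at most $A$ times, so $0\leq\hat\ell_e\leq AL$. The surfaces in question therefore lie in the image of finitely many cubes of side $AL$. Their $\hat\mu$-measure is at most $A(1+L)^p$, uniformly in $\vec b$.

Let $\nu(L)$ be the $\hat\mu$-measure of the set of pairs $(S,\gamma)$ with $\gamma$ filling and $\hat\ell_\gamma\leq L$. Combining the last bound with (\ref{count}) gives
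\begin{equation}
\nu(L)\leq A(1+L)^pe^L .\label{nu}
\end{equation}
If the number of self-intersections is fixed, the pairs $(S,\gamma)$ themselves have finitely many homeomorphism types. A pair of a given type is determined by its coordinates $\ell_e$. We can then apply the cube argument directly to the pairs, and (\ref{nu}) holds without the factor $e^L$.

\emph{Step 4: boundary lengths.} The boundary of the thickened graph $\Gamma$ runs along each edge twice. The arcs $\alpha,\alpha'$ and the closed boundaries of $S$ are homotopic to distinct components of this boundary. Geodesics minimize length in their homotopy class, so
\begin{equation}
\hat\ell_\alpha+\hat\ell_{\alpha'}+\sum_ib_i\leq2\hat\ell_\gamma .\label{perim}
\end{equation}

\emph{Step 5: the estimate.} From $K_\kappa(z)=\int_0^\infty e^{-z\cosh y}\cosh(\kappa y)\,dy$ we get, for $|\mathrm{Im}\,k|\leq\eta$,
\begin{equation}
|K_{2ik}(z)|\leq K_{2\eta}(z)\leq Az^{-2\eta},\qquad\text{so}\qquad|\psi_E(\ell)|\leq Ae^{\eta\ell}.
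\end{equation}
Together, $\alpha$ and $\alpha'$ have two ends at each spike. By (\ref{perim}), the absolute value of the summand in (\ref{K}) is at most
\begin{equation}
A\,(h_1h_2)^{\Delta-2\eta}\,e^{-(\Delta-2\eta)\hat\ell_\gamma}\,e^{-\eta\sum b_i}.
\end{equation}
Summing and integrating,
\begin{equation}
|\mathcal K_S|\leq A\,e^{-\eta\sum b_i}\Big(\int_0^\infty\frac{dh}h\,h^{\Delta-2\eta}e^{-2h}\Big)^2\int_0^\infty e^{-(\Delta-2\eta)L}\,d\nu(L).
\end{equation}
By (\ref{nu}) this is finite when $\Delta-2\eta>1$. At a fixed number of self-intersections it is finite when $\Delta-2\eta>0$. The integrand of (\ref{K}) is entire in $k,k'$, and the dominating function does not depend on them in the strip. So $\mathcal K_S$ is analytic there, which completes the proof.

\begin{thebibliography}{99}
\bibitem{Maldacena} J. Maldacena, ``Eternal black holes in anti-de Sitter,'' hep-th/0106112.
\bibitem{Saad} P. Saad, ``Late time correlation functions, baby universes, and ETH in JT gravity,'' arXiv:1910.10311.
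\bibitem{Yan} C. Yan, ``Crosscap contribution to late-time two-point correlators,'' arXiv:2203.14436.
\bibitem{Cotler} J. Cotler et al., ``Black holes and random matrices,'' arXiv:1611.04650.
\bibitem{Blommaert} A. Blommaert, ``Dissecting the ensemble in JT gravity,'' arXiv:2006.13971.
\bibitem{IKS} L. Iliesiu, M. Kolo\u{g}lu and G. S\'arosi, ``The volume of the black hole interior at late times,'' arXiv:2107.06286.
\bibitem{JKMS} D. Jafferis, D. Kolchmeyer, B. Mukhametzhanov and J. Sonner, ``JT gravity with matter, generalized ETH, and random matrices,'' arXiv:2209.02131.
\bibitem{ADT} A. Abdalla, G. Di Ubaldo and E. Tabor, ``The multi-trace eigenstate thermalization hypothesis,'' arXiv:2611.00197.
\bibitem{Sato} M. Sato, ``Genus-two contributions to late-time correlators in JT gravity,'' arXiv:2608.22609.
\bibitem{AM} N. Anantharaman and L. Monk, ``Friedman-Ramanujan functions in random hyperbolic geometry and application to spectral gaps,'' arXiv:2304.02678.
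\bibitem{Yang} Z. Yang, ``The quantum gravity dynamics of near extremal black holes,'' arXiv:1809.08647.
\bibitem{SSS} P. Saad, S. Shenker and D. Stanford, ``JT gravity as a matrix integral,'' arXiv:1903.11115.
\bibitem{SW} D. Stanford and E. Witten, ``JT gravity and the ensembles of random matrix theory,'' arXiv:1907.03363.
\bibitem{Norbury} P. Norbury, ``Lengths of geodesics on non-orientable hyperbolic surfaces,'' Geom. Dedicata 134 (2008) 153.
\bibitem{Gendulphe} M. Gendulphe, ``What's wrong with the growth of simple closed geodesics on nonorientable hyperbolic surfaces,'' arXiv:1706.08798.
\bibitem{Mirzakhani} M. Mirzakhani, ``Simple geodesics and Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces,'' Invent. Math. 167 (2007) 179.
\bibitem{Stanford} D. Stanford, ``A Mirzakhani recursion for non-orientable surfaces,'' arXiv:2303.04049.
\bibitem{Johnson} D. Johnson, ``Spin structures and quadratic forms on surfaces,'' J. London Math. Soc. 22 (1980) 365.
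\bibitem{KT} R. Kirby and L. Taylor, ``Pin structures on low-dimensional manifolds,'' in \emph{Geometry of Low-Dimensional Manifolds 2}, Cambridge University Press (1990).
\bibitem{BBB} J. Behrends, J. Bardarson and B. B\'eri, ``The tenfold way and many-body zero modes in the Sachdev-Ye-Kitaev model,'' arXiv:1812.10853.
\bibitem{BB} J. Behrends and B. B\'eri, ``Supersymmetry in the nonsupersymmetric Sachdev-Ye-Kitaev model,'' arXiv:1908.00995.
\bibitem{GS} A. Goncharov and Z. Sun, ``Exponential volumes of moduli spaces of hyperbolic surfaces,'' arXiv:2411.01615.
\bibitem{Buser} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser (1992), Theorem 4.4.6.
\end{thebibliography}

\end{document}
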